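# GROMOV COMPACTNESS THEOREM FOR BOUNDED ALMOST COMPLEX STRUCTURES

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

This paper determines what must be assumed about a sequence of almost complex structures $J_n$ for the Gromov compactness theorem [G] to hold. Ivashkovich and Shevchishin [I-S] proved the theorem for continuous $J_n$ which converge uniformly. We drop both continuity and convergence. They are replaced by a condition on each tangent space, and we prove that this condition cannot be weakened.

Let $(X,h)$ be a Riemannian manifold of even dimension $N$. An *almost complex structure* will be any everywhere defined Borel section $J$ of $\mathrm{End}(TX)$ with $J^2=-1$. A sequence $\{J_n\}$ is *bounded* if $\sup_n|J_n|$ is locally bounded. Its *cluster set* $K_x$ consists of all limits of $J_{n_k}(x_k)$ with $n_k\to\infty$ and $x_k\to x$. In [I-S] every $K_x$ is a single point.

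We call a compact set $K$ of complex structures on a vector space $V$ *coercive* if, for some constant $C$,
$$\int_{\mathbb C}|dw|^2\le C\int_{\mathbb C}\min_{J\in K}|\partial_xw+J\partial_yw|^2\qquad\text{for all }w\in C^\infty_c(\mathbb C,V).\tag{0.1}$$
The remaining terms are defined in §1.

**Theorem 1.** *Let $\{J_n\}$ be a bounded sequence whose cluster sets are all coercive. Let $(C_n,u_n)$ be stable $J_n$-holomorphic curves of bounded area in a compact subset of $X$, with parametrizations $\delta_n:\Sigma\to C_n$ non-degenerate at the boundary. Then there are $p>2$, $C<\infty$ and a subsequence with the following properties.*

1. *There are a nodal curve $C_\infty$ and parametrizations $\sigma_n:\Sigma\to C_n$, $\sigma_\infty:\Sigma\to C_\infty$, with $\sigma_n=\delta_n$ outside a fixed compact set, such that $\sigma_n^*j_{C_n}\to\sigma_\infty^*j_{C_\infty}$ in $C^\infty_{loc}(\Sigma\setminus\Gamma)$. Here $\Gamma$ is the union of the circles collapsed by $\sigma_\infty$.*
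2. *The maps $u_n\circ\sigma_n$ converge to $u_\infty\circ\sigma_\infty$ uniformly on compact subsets of $\Sigma$, and weakly in $L^{1,p}_{loc}(\Sigma\setminus\Gamma)$. The map $u_\infty:C_\infty\to X$ is stable and has bounded distortion.*
3. *For every compact $W\subset\Sigma$ one has $\limsup\operatorname{area}(u_n,\sigma_nW)\le C\operatorname{area}(u_\infty,\sigma_\infty W)$. In particular, no area is lost in the necks or on constant components.*

Our second result is the converse.

**Theorem 2.** *Let $N\ge4$, and let $\{J_n\}$ be a bounded sequence with one non-coercive cluster set $K_x$. One can alter the $J_n$ on Lebesgue null sets shrinking to $x$, without enlarging any cluster set, so that the conclusion of Theorem 1 fails. Namely, there are then $J_n$-holomorphic discs $u_n:\Delta\to X$ of bounded area which converge uniformly to the point $x$, while $\liminf\operatorname{area}(u_n,\frac12\Delta)>0$.*

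Thus coercivity is the exact condition on the cluster sets under which compactness is guaranteed.

The weak convergence and the constant $C$ in Theorem 1 are unavoidable. Indeed, the discs $(z,\varepsilon n^{-1}\sin nx)$ in $\mathbb C^2$ are holomorphic for structures $O(\varepsilon)$-close to the standard one. However, a very weak convergence of $J_n$, which we call *convergence in content* (Definition 4.1), excludes such oscillations.

**Theorem 3.** *In Theorem 1, suppose that $J_n\to J$ in content. Then $u_\infty$ is $J$-holomorphic, the $L^{1,p}_{loc}$-convergence is strong for some $p>2$, and the areas converge on compact subsets of $\Sigma$.*

*For $N\ge4$ this applies whenever $J_n\to J$ weakly in $L^{1,q}_{loc}$ with $q>N-2$. For $q=N-2$ the conclusion can fail, even for smooth structures converging strongly.*

Coercivity can often be checked. Recall that a 2-form $\omega$ on $V$ *tames* $K$ if $\omega(v,Jv)>0$ for all $J\in K$ and $v\ne0$.

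**Theorem 4.** *i) Every tamed compact set is coercive. There are connected coercive sets which are tamed by no 2-form.*

*ii) Let $J$ be continuous and $h$-orthogonal. If $\limsup_n\sup_X|J_n-J|<\sqrt2$ in the operator norm, then Theorem 1 applies. It fails for some smooth $J_n$ on $\mathbb C^2$ with $|J_n-J_{st}|\le\sqrt2$.*

Besides [I-S], the closest earlier result is the bubbling theorem of Pankka and Pim [P-P] for quasiregular curves. In our setting it covers structures uniformly tamed by a closed form, on a fixed source curve. The tamed case is also within reach of the classical isoperimetric arguments of [G]. Theorem 1 needs no taming form, even at a point, and allows the source to degenerate.

Inequalities like (0.1) are called *mean coercivity* in the calculus of variations, where they are known to give higher integrability; see Yan and Zhou [Y-Z] and Chen and Kristensen [C-K]. The main work of this paper goes the other way: we recover (0.1) from the behaviour of exact solutions alone. Other borrowed arguments are credited where they occur.

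The structures produced in Theorem 2 are in general discontinuous. For smooth structures we prove a converse only in a special case (Example 5.3), and the general case remains open. We do not treat totally real boundary conditions.

The paper is organized as follows. In §1 we give the definitions and prove Theorem 4. The apriori estimates are in §2. Theorems 1, 3 and 2 are proved in §§3, 4 and 5 respectively.

**Table of contents**

0. Introduction
1. Stable curves and coercive sets
2. Apriori estimates
3. Compactness for curves with free boundary
4. The equation of the limit curve
5. Necessity of coercivity

## 1. Stable curves and coercive sets

We follow the terminology of [I-S, §1]. The unit disc is $\Delta$, and $tB$ is the concentric dilate of a disc or square $B$. We write $\langle f\rangle_B$ for the mean over $B$ and $L^{1,p}$ for Sobolev spaces. An unadorned $C$ is a constant which may change from line to line.

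**Definition 1.1.** A *nodal curve* is a connected complex curve whose singularities are finitely many ordinary double points, and which is compact up to finitely many smooth boundary circles. Its *components* are those of its normalization.

Let $\Sigma$ be the interior of a compact oriented surface. A *parametrization* is a continuous map of $\Sigma$ onto a nodal curve which collapses one embedded circle to each node. Elsewhere, up to the boundary, it is an orientation preserving diffeomorphism.

Parametrizations $\delta_n:\Sigma\to C_n$ are *non-degenerate at the boundary* if, on a fixed collar of $\partial\Sigma$, they collapse no circle and $\delta_n^*j_{C_n}$ is independent of $n$. Such $\delta_n$ exist exactly when the condition of [I-S, Definition 1.7] holds.

**Definition 1.2.** Let $u$ be a continuous $L^{1,2}_{loc}$-map from a nodal curve to $X$. Put $\operatorname{area}(u,W)=\|du\|^2_{L^2(W)}$.

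- The map is *$J$-holomorphic* if $\partial_xu+J(u)\partial_yu=0$ a.e. in holomorphic coordinates.
- It has *bounded distortion* if, a.e., $|du|\le C|du(e)|$ for all unit vectors $e$. Equivalently, $du$ is complex linear for some bounded measurable complex structure on $u^*TX$.
- It is *stable* if it is non-constant on each component which is a sphere with at most two preimages of nodes, or a torus with none.

Let $K$ be a non-empty compact set of complex structures on a Euclidean space $V$. Let $\mathcal L$ be the closed cone of maps $\xi:\mathbb C\to V$ which are complex linear for some $J\in K$, and put $D(\xi)=\operatorname{dist}(\xi,\mathcal L)$. A *$K$-map* is an $L^{1,2}_{loc}$-map $u$ into $V$ with $du\in\mathcal L$ a.e.

The quantity $D(dw)$ is comparable to the minimum in (0.1), and $\|D(dw)\|_2$ is conformally invariant. Since points have zero capacity, coercivity is equivalent to
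$$\|dw\|_2\le\Lambda\|D(dw)\|_2\qquad\text{for all }w\in L^{1,2}(S^2,V).$$
Consequently, for a $K$-map $u$, a bounded real function $a$ with compact support in its domain, and any such $w$,
$$\|a\,du\|_2\le(1+\Lambda)\|a\,du-dw\|_2.\tag{1.1}$$
Enlarging $K$ by $\varepsilon$ changes the minimum in (0.1), before squaring, by at most $\varepsilon|dw|$. Hence *a coercive set has a coercive compact neighbourhood*.

**Proof of Theorem 4.** *i)* Let $\omega$ tame $K$, and write $\omega(\xi)=\omega(\xi(1),\xi(i))$. Then $\omega(\xi)\ge c|\xi|^2$ on $\mathcal L$. For arbitrary $\xi$ it follows that $c|\xi|^2\le\omega(\xi)+C|\xi|D(\xi)$. Since $\int w^*\omega=0$, integration gives (0.1).

For the second assertion, give $\mathbb C^m$ the $\ell^4$-norm. The Beurling transform $S:\bar\partial w\mapsto\partial w$ is bounded on $L^2(\mathbb C,\ell^4)$ by a constant $\beta\ge1$ independent of $m$ [B-C-P]. Put $k=1/(2\beta)$. Let $K$ consist of the structures $(1+Q)i(1+Q)^{-1}$ with $Q$ antilinear of norm at most $k$. This set is connected, and $\mathcal L$ consists of the maps $\zeta\mapsto\zeta v+\bar\zeta v'$ with $|v'|_4\le k|v|_4$. For measurable $Q(z)$ we have, in $L^2(\mathbb C,\ell^4)$,
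$$\|\bar\partial w\|\le\|\bar\partial w-Q\partial w\|+\tfrac12\|\bar\partial w\|.$$
So $K$ is coercive.

Suppose a form tames $K$. Averaging it over permutations and diagonal unitary matrices gives a taming multiple of $\omega_{st}$. But $\omega_{st}(\xi)=|v|_2^2-|v'|_2^2$ takes both signs on $\mathcal L$ when $m>k^{-4}$. To see this, take $v=e_1$, and either $v'=0$ or $v'=km^{-1/4}(1,\dots,1)$.

*ii)* Put $\omega=h(J\cdot,\cdot)$, and let $|J'-J|\le c<\sqrt2$. Apply the inequality
$$|v|^2+|J'v|^2-2\omega(v,J'v)=|(J'-J)v|^2\le c^2|v|^2$$
to $v$ and to $J'v$, and add. The result is $4\omega(v,J'v)\ge(2-c^2)(|v|^2+|J'v|^2)$. Thus all cluster sets are tamed.

Now consider the Lagrangian tori $\{|z_1|=1,\ |z_2|=1/n\}$. Rotation by $\pi/2$ in their tangent planes extends to an orthogonal complex structure $I$ on $\mathbb C^2$ anticommuting with $J_{st}$. Extend the field $I$ to a tubular neighbourhood and put $J_n=\cos\chi\,J_{st}+\sin\chi\,I$. Here the cut-off $\chi\in[0,\pi/2]$ equals $\pi/2$ on the torus. Then $|J_n-J_{st}|\le\sqrt2$ and the tori are $J_n$-holomorphic. Their areas tend to $0$, so a limit would be constant. But their diameters are at least $2$. $\square$

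## 2. Apriori estimates

In the first two lemmas $K$ is coercive, and the constants depend only on $\Lambda$ and $\dim V$.

**Lemma 2.1.** *There is $p>2$ such that every $K$-map on $\Delta$ satisfies, for all $c\in V$,*
$$\|du\|_{L^2(\frac12\Delta)}\le C\|u-c\|_{L^2(\Delta)},\qquad \|du\|_{L^p(\frac12\Delta)}+\operatorname{osc}_{\frac12\Delta}u\le C\|du\|_{L^2(\Delta)}.$$

**Proof.** The first estimate is (1.1) with a cut-off $a$ and $w=a(u-c)$. With the Sobolev–Poincaré inequality it gives $\langle|du|^2\rangle_{\frac12B}^{1/2}\le C\langle|du|\rangle_B$ for all discs $B\subset\Delta$. Gehring's lemma [Gi, Ch. 6] and the Sobolev embedding give the second estimate. $\square$

**Lemma 2.2.** *Let $K$-maps $u_n$ converge to $u$ in $L^2_{loc}(\Omega)$. Then they converge locally uniformly and weakly in $L^{1,p}_{loc}$, and $u$ has distortion at most $C$. Moreover, for every Borel set $E\Subset\Omega$,*
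$$\limsup\int_E|du_n|^2\le C\int_E|du|^2.\tag{2.1}$$

**Proof.** The convergence follows from Lemma 2.1. By the same lemma and the Poincaré inequality, any weak $L^{p/2}_{loc}$-limit $\phi$ of $|du_n|^2$ satisfies $\int_{\frac12B}\phi\le C\int_B|du|^2$. Hence $\phi\le C|du|^2$ a.e., which gives (2.1).

To bound the distortion, rescale at a point of differentiability and take a diagonal sequence. We may then assume that $u=\alpha$ is linear on $\Delta$. For real $b\in C_c^\infty(\Delta)$, apply (1.1) with $a=b_x$ and $w=b_x(u_n-\alpha)+b\,\alpha(1)$. Since
$$dw-a\,du_n=(u_n-\alpha)\,db_x+(b_y\alpha(1)-b_x\alpha(i))\,dy,$$
in the limit we get
$$\|b_x\|_2|\alpha|\le C\bigl(\|b_y\|_2|\alpha|+\|b_x\|_2|\alpha(i)|\bigr).$$
Choosing $\|b_y\|_2\ll\|b_x\|_2$ yields $|\alpha|\le C|\alpha(i)|$. After a rotation, $i$ can be replaced by any unit vector. $\square$

We shall also cut off maps on cylinders. Let $Z(s,t)=S^1\times(s,t)$, with circumference $2\pi$, and let $\bar u(t)$ be the mean of $u$ over $S^1\times\{t\}$. For a compactly supported Lipschitz function $a(t)$, put
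$$w=a(u-\bar u)+\int_{-\infty}^t a\,d\bar u.$$
This map is constant near each end of the infinite cylinder, so $w\in L^{1,2}(S^2,V)$. The Poincaré inequality on circles gives
$$\|dw-a\,du\|_2=\|a'(u-\bar u)\|_2\le\|a'\,du\|_2.\tag{2.2}$$

Now let $\{J_n\}$ be as in Theorem 1, and let $A\subset X$ be compact. Near each point $x$, and for large $n$, the values of $J_n$ in a chart lie in a coercive neighbourhood of $K_x$. Discard finitely many $n$. We obtain finitely many such charts and $\rho>0$ such that every subset of $A$ of diameter at most $\rho$ lies in one of them. *In the rest of this section, maps are $J_n$-holomorphic with values in $A$, and constants are independent of $n$.*

**Lemma 2.3** (First Apriori Estimate). *There are $\varepsilon_1>0$ and $p>2$ such that $\operatorname{area}(u,\Delta)\le\varepsilon_1$ implies*
$$\|du\|_{L^p(\frac12\Delta)}+\operatorname{diam}u(\tfrac12\Delta)\le C\|du\|_{L^2(\Delta)}.$$

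**Proof.** We localize as in [I-S, Lemma 3.1]. Put $d(z)=\frac34-|z|$. Call $t\le\frac12$ *admissible* if $\operatorname{diam}u(\Delta(z,td(z)))\le\rho$ for all $z\in\frac34\Delta$. Small $t$ are admissible by continuity.

Let $t\le\frac14$ be admissible. By Lemma 2.1, every disc $\Delta(z,\frac12td(z))$ has image of diameter at most $C\sqrt{\varepsilon_1}$. A bounded number of such discs covers $\Delta(z,2td(z))$. So $2t$ is admissible if $\varepsilon_1$ is small. Hence $\frac12$ is admissible, and Lemma 2.1 applies on all discs of radius $\frac18$ centred in $\frac12\Delta$. $\square$

**Lemma 2.4** (Second Apriori Estimate). *There are $L\in\mathbb N$ and $\varepsilon_2\in(0,\varepsilon_1]$ with the following property. If $\operatorname{area}(u,Z(0,3L))\le\varepsilon_2$, then the areas $E_j$ of the blocks $Z((j-1)L,jL)$ satisfy $E_2\le\frac14(E_1+E_3)$.*

**Proof.** Given $L$, choose $\varepsilon_2$ so that Lemma 2.3 places $u(Z(1,3L-1))$ in one chart. Let $a$ equal $1$ on $[L,2L]$, vanish outside $[1,3L-1]$, and be linear in between. By (1.1) and (2.2), $E_2\le C(L-1)^{-2}(E_1+E_3)$ with $C$ independent of $L$. Take $L$ large. $\square$

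**Corollary 2.5.** *i) If $\operatorname{area}(u,Z(0,l))\le\varepsilon_2$, then for $t\ge1$ the area and the diameter of $u$ on $Z(t,l-t)$ are at most $Ce^{-ct}$, where $c>0$.*

*ii) Non-constant spheres and tori have area at least $\varepsilon_3=\varepsilon_2/(3L)$.*

**Proof.** By induction, a block separated from both ends by $k$ blocks has area at most $2^{-k}\varepsilon_2$. Summation and Lemma 2.3 give *i)*.

For *ii)*, pull the map back to the infinite cylinder. For a torus, use a shortest closed geodesic as the circumference. Pieces of unit length are then embedded. If the area is less than $\varepsilon_3$, Lemma 2.4 gives $\sup E_j\le\frac12\sup E_j$, so the map is constant. $\square$

## 3. Compactness for curves with free boundary

We use the Deligne–Mumford theorem in the following form [A-C-G, Ch. X–XII].

A sequence of closed stable pointed curves, of fixed arithmetic genus and with a fixed number of marked points, has a subsequence $\hat C_n$ converging to a stable pointed curve $\hat C$. This means that the $\hat C_n$ are fibres of the Kuranishi family of $\hat C$ and tend to the central fibre. Near a smooth point of $\hat C$ the fibres have a common holomorphic coordinate. Near a node they are $\{zw=t_n\}$ with $t_n\to0$. Forgetting marked points gives a holomorphic map of families, which contracts the components that become unstable.

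Limits of points and measures are taken in the total space of the family. We pass to subsequences freely.

**Lemma 3.1.** *Let $\hat C_n\to\hat C$, and let absolutely continuous finite measures $\nu_n$ on $\hat C_n$ converge weakly to $\nu$. Given $a\in\hat C$ and $\varepsilon>0$, one can add boundedly many marked points tending to $a$ so that the new limit measure has no atom of mass $\ge\varepsilon$ over $a$.*

**Proof.** At each stage only finitely many atoms have mass $\ge\varepsilon$. It therefore suffices to replace an atom $a$ of mass $m$ by atoms of mass at most $\frac23m$, and to iterate. Take a coordinate neighbourhood $U$ of $a$ with $\nu(\bar U)<\frac43m$.

Suppose first that $a$ is smooth. Let $\Delta(z_n,r_n)$ be a smallest disc in $U$ of $\nu_n$-mass $m/2$. These discs shrink to $a$. Mark $z_n$ and $z_n+r_n$. The cross-ratios $(z-z_n)/r_n$ converge to a continuous $\mathbb P^1$-valued function $\zeta$ on the tree of spheres which now lies over $a$. This tree has total mass $m$. By the minimality of $r_n$, points with $\zeta\ne\infty$ have mass at most $m/2$. So do points with $\zeta=\infty$, because $\{|\zeta|\le1\}$ has mass at least $m/2$.

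If $a$ is a node and $t_n=0$, do the same on each branch which carries mass at $a$.

If $a$ is a node and $t_n\ne0$, choose a circle $|z|=r_n$ bisecting $\nu_n|_U$. It tends to $a$. Marking a point on it replaces $a$ by a sphere with coordinate $z/r_n$, whose two nodes have mass at most $\frac23m$. Atoms at smooth points of this sphere are treated as above. $\square$

**Proof of Theorem 1.**

*Step 1. Closing up the curves.* By stability and Corollary 2.5, boundedly many components of $C_n$ are spheres with at most two preimages of nodes. The Euler characteristics of the components, punctured at the nodes, add up to $\chi(\Sigma)$. Hence the number of all components is bounded.

Using the fixed conformal collar, attach a disc, called a *cap*, to every boundary circle of $\Sigma$ and of $C_n$. This gives closed curves $\hat C_n$. Near the closed caps, the maps $\delta_n$ extend to holomorphic embeddings $\iota_n$ of a fixed union $U$ of open discs. Mark three fixed points in each cap. Add boundedly many marked points on the components without caps to make $\hat C_n$ stable. Then $\hat C_n\to\hat C$.

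Give the complement of the nodes and marked points in $\hat C_n$ its hyperbolic metric. In each disc of $U$, fix a figure eight around two marked points. Its image has bounded length by the Schwarz lemma. This image carries a non-cyclic subgroup of the fundamental group, so it lies in no collar or cusp. It therefore stays in a fixed thick part. By the theorems of Montel and Hurwitz, $\iota_n$ converges to a holomorphic embedding $\iota$ of $U$ into the smooth part of $\hat C$.

*Step 2. Convergence of the maps.* Let $\nu_n$ be the area measure of $u_n$, and let $\nu$ be its limit. Apply Lemma 3.1 to the atoms of mass $\ge\varepsilon_2$ outside the closed caps, shrinking $U$ if necessary. Let $C_\infty$ be the complement of the closed caps in the new limit. Each of its points has a neighbourhood in which $u_n$ has area less than $\varepsilon_2$ for large $n$.

Lemmas 2.3 and 2.2 give a limit $u_\infty$ of bounded distortion on the smooth part of $C_\infty$. At a node, consider the set $\{zw=t_n,\ |z|,|w|\le r\}$. The area and the diameter of $u_n$ on it tend to $0$ with $r$, uniformly in large $n$. This is Corollary 2.5 if $t_n\ne0$, and Lemma 2.3 if $t_n=0$.

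Therefore $u_\infty$ extends continuously over the nodes, with finite area. Also $u_n(a_n)\to u_\infty(a)$ whenever $a_n\to a\in C_\infty$. The measure $\nu$ does not charge the nodes, so (2.1) gives
$$\nu\le C\operatorname{area}(u_\infty,\cdot)\quad\text{on }C_\infty.\tag{3.1}$$

*Step 3. Stability.* Call a component of the limit *essential* if it contains a cap or if $u_\infty$ is non-constant on it. Choose three new smooth points on each essential component, approximate them by points of $\hat C_n$, and forget all the old marked points.

The curves $\hat C_n$ remain stable. Indeed, a component of $\hat C_n$ which needs marked points either contains a cap or has area at least $\varepsilon_3$. By (3.1), its limit contains an essential component. So it carries three new points.

Thus forgetting leaves $\hat C_n$ unchanged and contracts only inessential components of the limit. The new limit measure is the image of $\nu$, so it has no atoms outside the closed caps. Step 2 therefore applies again, without further marking. The surviving inessential components have no marked points and are stable as curves. Hence $u_\infty$ is now stable.

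*Step 4. Parametrizations.* The local description of the family provides parametrizations $\sigma_n$ of $\hat C_n$ converging to a parametrization $\sigma_\infty$ of the limit. The convergence is uniform, and smooth off $\Gamma$.

After composing with a fixed diffeomorphism, we may assume $\sigma_\infty=\iota$ near the closed caps. There $\sigma_n^{-1}\circ\iota_n$ tends smoothly to the identity. So we can correct $\sigma_n$ by diffeomorphisms tending to the identity to obtain $\sigma_n=\iota_n$ near the closed caps. Now remove the caps. Assertions 1 and 2 follow from Step 2, and assertion 3 follows from (3.1). $\square$

## 4. The equation of the limit curve

The *content* $\mathcal H^2_\infty(E)$ is the infimum of $\sum(\operatorname{diam}E_j)^2$ over countable covers of $E$.

**Definition 4.1.** We say that $J_n\to J$ *in content* if the following holds. For every compact $A\subset X$ and every $\varepsilon>0$ there is a continuous section $J'$ of $\mathrm{End}(TX)$ such that the sets
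$$E=A\cap\{|J-J'|>\varepsilon\},\qquad E_n=A\cap\{|J_n-J'|>\varepsilon\}$$
have content less than $\varepsilon$ for all large $n$.

No monotonicity formula bounding area ratios is at our disposal. The next lemma replaces it. Its proof adapts Jones's decomposition of a map into bi-Lipschitz pieces [J].

**Lemma 4.2.** *Let $K$ be coercive. Then $\operatorname{area}(u,\frac14\Delta\cap u^{-1}E)\to0$ as $\mathcal H^2_\infty(E)\to0$, uniformly over Borel sets $E\subset V$ and $K$-maps $u$ with $\|du\|_{L^2(\Delta)}\le1$.*

**Proof.** Fix $\tau>0$ and put $F=\frac14\Delta\cap\{|du|>\tau\}$. By the $L^p$-bound of Lemma 2.1, it suffices to prove
$$|F\cap u^{-1}E|\le\tau+C_\tau\mathcal H^2_\infty(E).\tag{4.1}$$

For $z\in F$ and $k\ge3$, put $v_{z,k}(\zeta)=2^k(u(z+2^{-k}\zeta)-u(z))$. Let $\beta(z,k)$ be its distance in $L^2(2\Delta)$ from the affine maps. Then $\int_F\sum_k\beta(z,k)^2\le C$. This is Dorronsoro's inequality [Do], applied to a cut-off of $u-\langle u\rangle_\Delta$; in $L^2$ it follows from Plancherel's theorem.

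For large $M=M(\tau)$ there is $G\subset F$ with $|F\setminus G|\le\tau$ such that, for $z\in G$ and all $k\ge3$,
$$\sum_j\beta(z,j)^2\le M,\qquad\|dv_{z,k}\|_{L^2(2\Delta)}\le M,\qquad\|dv_{z,k}\|_{L^2(\Delta)}\ge1/M.$$
The first two bounds come from Chebyshev's inequality and the maximal theorem. Points where the third fails are centres of discs $\Delta(z,r)$ of energy less than $r^2/M^2$. By Besicovitch's covering theorem, such points of $F$ have measure at most $C(\tau M)^{-2}$.

We claim that there is $\sigma=\sigma(M)>0$ such that, for $z\in G$,
$$\beta(z,k)\le\sigma\quad\Longrightarrow\quad|v_{z,k}(\zeta)|\ge\sigma\ \text{ for }\tfrac12\le|\zeta|\le1.\tag{4.2}$$
Otherwise a sequence of such maps would converge to a linear map with non-trivial kernel. By Lemma 2.2 this map is zero. Then (2.1) contradicts the lower bound $1/M$.

Let $Y\subset V$ have diameter at most $d>0$. Take a maximal subset $P$ of $G\cap u^{-1}Y$ whose mutual distances exceed $d/\sigma$. By (4.2), the distances from any point of $P$ to the others lie in at most $m=\lceil M/\sigma^2\rceil+2$ dyadic intervals.

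A planar set with this property has at most $C^m$ points. To see this, let $\ell$ be its diameter and split it into $C$ parts of diameter less than $\ell/4$. Every point is at distance at least $\ell/2$ from some other point. So each part has the same property with $m-1$, and induction applies.

Thus $|G\cap u^{-1}Y|\le C^m\pi(d/\sigma)^2$. Summing over a cover of $E$ gives (4.1). $\square$

**Proof of Theorem 3.** By the Borel–Cantelli lemma, a subsequence of $J_n$ converges to $J$ outside an $\mathcal H^2$-null set. Off that set $J(x)\in K_x$. By the area formula and bounded distortion, $du_\infty=0$ a.e. on the preimage of any $\mathcal H^2$-null set. So we may change $J$ on such a set and assume $J(x)\in K_x$ everywhere.

Work on a small disc $B$ in the smooth part of $C_\infty$ and in a chart of $X$, and write $u=u_\infty$. For large $n$ we have $|J_n(u_n)-J(u)|\le3\varepsilon$ outside $u_n^{-1}E_n\cup u^{-1}E$. Hence
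$$\int_B|\partial_xu_n+J(u)\partial_yu_n|^2\le C\varepsilon^2+C\int_{B\cap u_n^{-1}E_n}|du_n|^2+C\int_{B\cap u^{-1}E}|du_n|^2.$$
The middle term tends to $0$ with $\varepsilon$ by Lemma 4.2. By (2.1), the upper limit of the last term is at most $C\operatorname{area}(u,B\cap u^{-1}E)$. As a function of $E$, this is a finite measure vanishing on $\mathcal H^2$-null sets. By Borel–Cantelli it is small on sets of small content.

Thus $\partial_xu_n+J(u)\partial_yu_n\to0$ in $L^2(B)$. Passing to the weak limit shows that $u$ is $J$-holomorphic. Coercivity, applied to a cut-off of $u_n-u$, gives strong $L^{1,2}_{loc}$-convergence. Interpolation gives it for some $p>2$. The areas converge because the necks carry uniformly small area.

Now let $J_n\to J$ weakly in $L^{1,q}_{loc}$ with $q>N-2$. As usual, Sobolev structures are taken to equal their Lebesgue values outside $\mathcal H^2$-null sets. Work in a chart. By Vitali's lemma, the points $y$ with
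$$\int_{B(y,s)}|\nabla J_n|^q>Ms^2\quad\text{for some small }s$$
form a set of content at most $C/M$. At other points, the Poincaré inequality shows that $\langle J_n\rangle_{B(y,s)}$ differs from the Lebesgue value by at most $CM^{1/q}s^{1-(N-2)/q}$. The same holds for $J$. For fixed $s$, the means of $J_n$ converge uniformly to those of $J$. Choose $M$ large and then $s$ small, take $J'(y)=\langle J\rangle_{B(y,s)}$, and patch by a partition of unity. This proves convergence in content.

Finally, take a linear 2-torus $T\subset\mathbb C^{N/2}/\mathbb Z^N$ which is symplectic but not complex. Let $J^t$ be a smooth path of constant $\omega_{st}$-compatible structures with $J^0=J_{st}$, such that $T$ is $J^1$-complex. Since $T$ has codimension $N-2\ge2$, there are cut-offs $\chi_n$ equal to $1$ on $T$ and tending to $0$ in $L^{1,N-2}$. The structures $J^{\chi_n}$ have tamed cluster sets and tend to $J_{st}$ in $L^{1,N-2}$. The torus $T$ is holomorphic for all of them, but not for the limit. $\square$

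## 5. Necessity of coercivity

Here $K$ is an arbitrary non-empty compact set of complex structures on $V$. An *$\varepsilon$-map* is a continuous $L^{1,2}$-map $u$ from a plane domain to $V$ such that:

- $D(du)\le\varepsilon|du|$ a.e.;
- $u$ is $C^1$ on some open set, and $du=0$ a.e. outside that set.

This class is preserved by restriction and by precomposition with polynomials. We need a standard absorption lemma.

**Lemma 5.1.** *There is an absolute constant $\theta>0$ with the following property. Let $\Phi(B)$ be the $L^2$-norm or a Hölder seminorm of a fixed function on $B$, with $\Phi(\Delta)<\infty$. Let $0\le k\le2$. If*
$$r^k\Phi(\tfrac12B)\le\theta r^k\Phi(B)+M$$
*for all discs $B=\Delta(z,r)\subset\Delta$, then $\Phi(\frac12\Delta)\le CM$.*

**Proof.** Put $s=\sup r^k\Phi(\frac12B)$. Cover $\frac12B$ by a fixed number of discs $\frac12B_i$, where the $B_i$ have radius $r/4$ and centres in $\frac12B$. Since $2B_i\subset\Delta$, subadditivity gives $s\le C(\theta s+M)$. $\square$

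**Proposition 5.2.** *Suppose that, for some $\varepsilon>0$ and some $C$, all $\varepsilon$-maps on $\Delta$ satisfy*
$$\|du\|_{L^2(\frac12\Delta)}\le C\operatorname{osc}_\Delta u.\tag{5.1}$$
*Then $K$ is coercive.*

**Proof.** We first obtain a very weak estimate for arbitrary maps (Steps 1 and 2). Next we obtain a strong estimate for exact solutions (Steps 3 and 4). Steps 5 and 6 combine the two.

Put $g(\xi)=(D(\xi)-\frac\varepsilon2|\xi|)_+^2$ and
$$f(\xi)=\inf_\varphi\int_{[0,1]^2}g(\xi+d\varphi),$$
where $\varphi$ is piecewise affine with compact support in the open square. This is the quasiconvex envelope of $g$ [Da, Ch. 5–6]. It is locally Lipschitz and satisfies $0\le f\le g$. Moreover,
$$f(\xi)\le\int_{[0,1]^2}f(\xi+dw)\quad\text{for all }\mathbb Z^2\text{-periodic }w\in L^{1,2}_{loc}.\tag{5.2}$$

*Step 1. The function $f$ is not identically zero.*

Suppose $f\equiv0$. We use convex integration. Call $\xi$ *bad* if $D(\xi)>\varepsilon|\xi|$; then $|\xi|^2\le4\varepsilon^{-2}g(\xi)$. By homogeneity and compactness of the unit sphere, there is $M$ such that every $\xi\ne0$ has a test function $\varphi_\xi$ with
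$$|d\varphi_\xi|\le M|\xi|,\qquad\int_{\{\xi+d\varphi_\xi\text{ bad}\}}|\xi+d\varphi_\xi|^2\le\tfrac12|\xi|^2.$$

Start from a piecewise affine $u_0\ne0$ supported in $\Delta$. Given $u_k$, let $G_k$ be the open set where it is locally affine with bad differential. Exhaust $G_k$, up to a null set, by disjoint squares on which $u_k$ is affine. On each square add the rescaled copy of the corresponding $\varphi_\xi$, and call the result $u_{k+1}$. Take the squares so small that the suprema of these copies tend to zero and are less than $2^{-k-2}\|u_0\|_\infty$.

Then $G_{k+1}\subset G_k$ up to null sets. The numbers $b_k=\int_{G_k}|du_k|^2$ satisfy
$$b_{k+1}\le b_k/2,\qquad\|du_{k+1}-du_k\|_2^2\le M^2b_k.$$
So $u_k$ converges, uniformly and in $L^{1,2}$, to a map $u\ne0$ supported in $\Delta$. Pieces which are not bad are never changed, and $du=0$ a.e. on $\bigcap G_k$. Hence $u$ is an $\varepsilon$-map.

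The maps $u((2z)^m)$ all have the same oscillation, and their energy on $\frac12\Delta$ is $m\|du\|_2^2$. This contradicts (5.1).

*Step 2. There is $\delta\in(0,1)$ such that, for all $w\in L^{1,2}(S^2,V)$ and all discs or squares $B\subset\mathbb C$,*
$$\langle|dw|^\delta\rangle_B^{1/\delta}\le C|B|^{-1/2}\|D(dw)\|_{L^2(\mathbb C)}.\tag{5.3}$$

Choose $\alpha$ with $|\alpha|=1$ and $f(\alpha)>0$, and put $M=1+2/\varepsilon$. Then
$$f(\alpha+\xi)\le D(\xi)^2\ \text{ if }|\xi|\ge M,\qquad f(\alpha+\xi)\le f(\alpha)+C|\xi|\ \text{ if }|\xi|\le M.$$

First let $w$ be periodic, with $\int D(dw)^2\le1$ over the unit square. On that square put
$$\mu(\lambda)=|\{|dw|>\lambda\}|,\qquad I(\lambda)=\int\min(|dw|,\lambda),$$
so that $I'=\mu$. Inequality (5.2) for $\alpha$ and $Mw/\lambda$ gives
$$\lambda\mu\le C_1\Bigl(\int_{\{|dw|\le\lambda\}}|dw|+\frac1\lambda\Bigr)=C_1\Bigl(I-\lambda\mu+\frac1\lambda\Bigr).$$
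Put $2\delta=1/(1+C_1)$. For $\lambda\ge1$ we obtain $\lambda I'\le(1-2\delta)(I+1)$. Since $I(1)\le1$, it follows that $I+1\le2\lambda^{1-2\delta}$. Thus $\mu\le2\lambda^{-2\delta}$, and $\int|dw|^\delta\le C$.

By homogeneity, $\|dw\|_\delta\le C\|D(dw)\|_2$ on the torus. Precompose a map on $S^2$ with a fixed elliptic function having no critical value in $\bar\Delta$. This gives (5.3) for $B=\Delta$, and scaling gives the general case.

*Step 3. Solving the equation.*

Fix $J_0\in K$, and regard $(V,J_0)$ as a Hermitian space. Call $J:\mathbb C\to K$ *simple* if it is constant on each of finitely many disjoint closed discs and equals $J_0$ elsewhere. Write $\bar\partial_Jw=\partial_xw+J\partial_yw$. We prove two facts about simple $J$:

- **(a)** The operator $\bar\partial_J:L^{1,2}(S^2,V)\to L^2(\mathbb C,V)$ is onto.
- **(b)** Local $L^{1,2}$-solutions of $\bar\partial_Jv=0$ are locally $\eta_0$-Hölder, with $\eta_0>0$ independent of $J$.

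First, $J_1J_0$ has no positive eigenvalue for $J_1\in K$. Otherwise $J_0v=-\lambda J_1v$ with $\lambda>0$ and $v\ne0$. Then some plane is invariant under both structures and receives opposite orientations from them. Glue two copies of a disc in this plane along the boundary, one with $J_0$ and one with $J_1$. Uniformize the resulting sphere by the measurable Riemann mapping theorem. This gives a non-constant $w\in L^{1,2}(S^2,V)$ with $D(dw)=0$, contrary to (5.3).

Consequently $Q(J_1)=(1-J_1J_0)^{-1}(1+J_1J_0)$ is defined. It is $J_0$-antilinear, and its real eigenvalues lie in $(-1,1)$. So $1-sQ(J_1)^2$ is invertible, uniformly for $s\in[0,1]$ and $J_1\in K$.

Let $\partial$, $\bar\partial$ and $S$ refer to $J_0$. For measurable $J:\mathbb C\to K$ we have
$$\bar\partial_Jw=T\bar\partial w,\qquad T=(1-JJ_0)(1+Q(J)S).$$
For a measurable set $E$, put $S_E=1_ES1_E$. For constant $Q=Q(J_1)$, antilinearity and the evenness of the kernel of $S$ give $S_EQ=QS_E^*$. Hence
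$$(1+QS_E)(1-QS_E)=1-Q^2S_E^*S_E.$$
The scalar operator $S_E^*S_E$ is self-adjoint with spectrum in $[0,1]$. By the spectral theorem, $1+QS_E$ is invertible on $L^2(E,V)$ with a uniform bound. So is the block triangular operator $1+1_EQS$ on $L^2(\mathbb C,V)$.

Thus the pairs $\{J_0,J_1\}$ are coercive with a uniform constant. Lemma 2.1 now gives (b).

For simple $J$, the blocks of $S$ between distinct discs are compact. Hence $T$ is Fredholm of index zero on $L^2$. It is injective by (5.3), which proves (a).

*Step 4. There is $p_1>2$ such that, uniformly in simple $J$, every solution of $\bar\partial_Jv=0$ on a square $2R$ satisfies*
$$\langle|dv|^{p_1}\rangle_R^{1/p_1}\le C\langle|dv|^\delta\rangle_{2R}^{1/\delta}.\tag{5.4}$$

Let $v$ be a solution near $\bar\Delta$. It is continuous, and smooth off finitely many circles, so it is an $\varepsilon$-map. Fix a small $\gamma>0$ and then a large integer $L\ge1/\eta_0$. Put $\eta=1/L$. Let $H$ be the $\eta$-Hölder seminorm of $v$ on $\Delta$, which is finite by (b). Below, constants without subscripts do not depend on $\gamma$ or $L$.

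Fix $z\in\frac12\Delta$, and put $B_k=\Delta(z,e^{-k})$ for $k\ge1$. Identify $B_k\setminus B_{k+1}$ with $Z_k=Z(k,k+1)$. Let $e_k$ and $m_k$ be the $L^2$- and $L^1$-norms of $dv$ on $Z_k$, in the cylindrical metric.

Apply (5.1) to the $L$-fold cover $\zeta\mapsto v(z+e^{-k}\zeta^L)$. This gives
$$L\sum_{j\ge k+L}e_j^2\le CH^2e^{-2k/L}.\tag{5.5}$$

For $j>L$, take $w$ as in (2.2), with $a=1$ on $[j,j+1]$ and decreasing linearly to $0$ over length $L$ on each side. Then $dw=dv$ on $Z_j$, and $D(dw)\le|dw-a\,dv|$. So (5.3) on $B_j$ yields
$$\|dv\|^2_{L^\delta(Z_j)}\le CL^{-2}\sum_{|i-j|\le L}e_i^2.$$
Interpolation gives $m_j\le\gamma e_j+C_\gamma\|dv\|_{L^\delta(Z_j)}$. Therefore, if $L$ is large in terms of $\gamma$,
$$\sum_{j\ge k+2L}m_j^2\le\Bigl(2\gamma^2+\frac{C_\gamma}L\Bigr)\sum_{j\ge k+L}e_j^2\le3\gamma^2\sum_{j\ge k+L}e_j^2.$$

By (5.5) and the Cauchy–Schwarz inequality, the sum of the $m_j$ over $k+2L\le j<k+3L$ is at most $C\gamma He^{-k/L}$. Summing over consecutive blocks of length $L$, we get
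$$\int_{\Delta(z,s)}\frac{|dv(\zeta)|}{|\zeta-z|}\le C\gamma Hs^\eta\qquad\text{for }s\le s_L=e^{-2L-1}.$$

Up to a constant, this integral bounds $\langle|v-v(z)|\rangle_{\Delta(z,s)}$. For two points at distance $s\le s_L$, compare both values with the mean over the intersection of their discs of radius $s$. For more distant points, use discs of radius $s_L$ and the Poincaré inequality on $\Delta$. We obtain
$$[v]_{C^\eta(\frac12\Delta)}\le C\gamma[v]_{C^\eta(\Delta)}+C_L\|dv\|_{L^1(\Delta)}.$$

Choose $\gamma$ with $C\gamma\le\theta$. The rescaled inequality holds on every subdisc. Lemma 5.1 with $k=1+\eta$ then gives $\operatorname{osc}_{\frac12\Delta}v\le C_L\|dv\|_{L^1(\Delta)}$. With (5.1), this yields $\|dv\|_{L^2(\frac14\Delta)}\le C_L\|dv\|_{L^1(\Delta)}$.

This reverse Hölder inequality holds on all discs. Its left exponent can be raised by Gehring's lemma, and its right exponent can be lowered arbitrarily [Gi, Ch. 6]. This proves (5.4).

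*Step 5. For $p>2$ close to $2$, simple $J$ and $u\in C_c^\infty(\mathbb C,V)$,*
$$\|du\|_p\le C(p-2)^{-1/2}\|\bar\partial_Ju\|_p,\tag{5.6}$$
*with $C$ independent of $p$ and $J$.*

Let $\mathcal M$ be the maximal operator. We use the following good-$\lambda$ inequality [A-M, Theorem 3.1]. Let $q>1$ and $F,G\ge0$. Suppose that on each square $R$ one has $F\le G_R+H_R$, with $G_R,H_R\ge0$ and
$$\langle G_R\rangle_R\le\inf_RG,\qquad\langle H_R^q\rangle_R^{1/q}\le C\bigl(\inf_R\mathcal MF+\inf_RG\bigr).$$
Then, for large $M$, small $\kappa>0$ and all $\lambda>0$,
$$|\{\mathcal MF>M\lambda,\ G\le\kappa\lambda\}|\le C(M^{-q}+\kappa/M)\,|\{\mathcal MF>\lambda\}|.$$
Integration gives $\|F\|_s\le C\|G\|_s$ for $F\in L^s$, uniformly for $s$ in a compact part of $(1,q)$.

Put $\phi=\bar\partial_Ju$, $F=|du|^\delta$, $G=C(\mathcal M|\phi|^2)^{\delta/2}$ and $q=p_1/\delta$. Given $R$, solve $\bar\partial_Jw=1_{2R}\phi$ by Step 3. Take $G_R=|dw|^\delta$ and $H_R=|d(u-w)|^\delta$. The hypotheses follow from (5.3) on $2R$ and from (5.4).

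With $s=p/\delta$ we get $\|du\|_p^2\le C\|\mathcal M|\phi|^2\|_{p/2}$. The norm of $\mathcal M$ on $L^{p/2}$ is at most $C/(p-2)$, which proves (5.6).

*Step 6. Passing to $p=2$.*

We use Shneiberg's argument [Sh]. The point is that $(p-2)^{1/2}$ is much larger than $p-2$.

Complexify the operator $T$ of Step 3. It is bounded on $L^r$ for $\frac43\le r\le4$, uniformly in $J$. Since $\bar\partial C_c^\infty$ is dense in $L^p$, estimate (5.6) gives $\|T\psi\|_p\ge c(p-2)^{1/2}\|\psi\|_p$ for all $\psi\in L^p$.

Let $\psi=\bar\partial u$ with $u\in C_c^\infty$ and $\|\psi\|_2=1$, and let $\phi=T\psi$. Let $\chi$ be a step function with $\|\chi\|_{p'}=1$. For $|\zeta-\frac12|<\frac14$ put
$$\psi_\zeta=|\psi|^{2\zeta-1}\psi,\qquad\phi_\zeta=\Bigl(\frac{|\phi|}{\|\phi\|_2}\Bigr)^{2\zeta-1}\phi,\qquad\chi_\zeta=|\chi|^{p'(1-\zeta)-1}\chi.$$
The function $\zeta\mapsto\int(T\psi_\zeta-\phi_\zeta)\cdot\chi_\zeta$ is holomorphic and vanishes at $\frac12$. It is bounded by $C$, by Hölder's inequality with exponent $1/\operatorname{Re}\zeta$. The Schwarz lemma at $\zeta=1/p$, followed by the supremum over $\chi$, gives $\|T\psi_{1/p}-\phi_{1/p}\|_p\le C(p-2)$.

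Since $\|\psi_{1/p}\|_p=1$ and $\|\phi_{1/p}\|_p=\|\phi\|_2$, we conclude that
$$\|T\psi\|_2\ge c(p-2)^{1/2}-C(p-2).$$
The right side is positive for a fixed $p$ close to $2$. Hence $\|du\|_2\le C\|\bar\partial_Ju\|_2$ for all simple $J$.

Finally, cover most of the support of $u$ by small disjoint closed discs. On each disc take the structure which attains the minimum in (0.1) at its centre. In the limit we obtain (0.1). $\square$

**Proof of Theorem 2.** Use a chart centred at $x$, with $V=T_xX$ and $K=K_x$. By Proposition 5.2 and Lemma 5.1 with $k=0$, for each $n$ there is a $\frac1n$-map $v_n$ with
$$\|dv_n\|_{L^2(\frac12\Delta)}>\theta\|dv_n\|_{L^2(\Delta)}+n\operatorname{osc}_\Delta v_n.$$
Normalize so that $v_n(0)=0$ and $\|dv_n\|_{L^2(\Delta)}=1$. Then $|v_n|\le1/n$ and $\|dv_n\|_{L^2(\frac12\Delta)}>\theta$. It remains to make these maps holomorphic for structures on the target.

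For large $n$, the map $v_n$ is a $C^1$-immersion on an open set, outside which $dv_n=0$ a.e. Exhaust this set, up to a null set, by disjoint open squares $R_j$ on whose closures $v_n$ is an embedding. Choose $C^1$-functions $\psi_j$ positive on $R_j$ and zero elsewhere. Put $u_n=v_n+\sum\psi_jc_j$.

The vectors $c_j\in V$ are chosen inductively. We take them so small that $u_n|_{R_j}$ is an embedding, $|\psi_jc_j|\le2^{-j}/n$, and $|c_j\,d\psi_j|\le|dv_n|/n$. The set $Y_j=\bigcup_{i<j}u_n(R_i)$ is Lebesgue null because $N\ge4$. By Fubini's theorem we may also require that $u_n(z)\notin Y_j$ for almost all $z\in R_j$.

On $R_j$, the differential $\xi=du_n(z)$ is within $C|\xi|/n$ of a map $\xi_0$ which is complex linear for some $J\in K$. Hence $\xi=G\xi_0$ with $G\in GL(V)$ and $|G-1|\le C/n$. Thus $\xi$ is complex linear for $GJG^{-1}$. Make a Borel choice of these structures, and use it to redefine $J_n$ on the disjoint Borel sets $u_n(R_j)\setminus Y_j$.

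Now $u_n$ is $J_n$-holomorphic. The new values are within $C/n$ of $K_x$ and occur on null sets shrinking to $x$, so no cluster set is enlarged. The discs $u_n$ have the stated properties.

Take $\delta_n=\mathrm{id}$. If the conclusion of Theorem 1 held, then $u_\infty$ would be constant. Moreover, $\sigma_nW=W$ for a large closed disc $W\supset\frac12\Delta$. This contradicts assertion 3. $\square$

We end with a case where the converse holds for smooth structures and closed curves.

**Example 5.3.** Let the sphere $S^2$ of unit imaginary quaternions act on $\mathbb H$ by left multiplication. Let $K\subset S^2$ be closed and connected. If $K$ lies in an open hemisphere, it is tamed by the Kähler form of the centre.

Otherwise, let $U$ be any connected open neighbourhood of $K$. Then $0$ is interior to the convex hull of $U$. So there are a smooth contractible loop $\nu$ in $U$ and a smooth weight $s>0$ with $\int s\nu=0$. After a small perturbation, a primitive of $s\nu$ is an embedded closed curve in $\operatorname{Im}\mathbb H\setminus0$ whose unit tangent, still denoted $\nu$, lies in $U$.

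The preimage of this curve under $q\mapsto qi\bar q$ is an embedded torus, with tangent planes spanned by $qi$ and $\nu qi$. It is therefore holomorphic for a smooth $J:\mathbb H\to U$ which is constant outside a ball. Shrink $U$ to $K$, scale the tori down, and take covers of high degree. We obtain tori of area comparable to $1$ which converge to a point. They are holomorphic for smooth structures with cluster sets in $K$.
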